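\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\begin{document}
\title{Antiunitary symmetry and the width of clustering curves of random
polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the mean density of roots of random spin polynomials of degree $N$
whose coefficient vector is invariant under an arbitrary antiunitary
involution. At fixed $N$ a singular component occurs only if the symmetry is
a reflection of the Bloch sphere. Nevertheless, every smooth curve can be made
a clustering curve. For suitable symmetries it collects, within a distance of
order $1/N$, as many roots per unit length as the real axis does for real
coefficients. The least possible mean width of such a cluster is shown to be
asymptotically $\sqrt{2/3}\,|\kappa|/N$, where $\kappa$ is the geodesic
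curvature, and the optimal profile is unique and explicit. Coefficients with
fixed phases cannot produce these narrow curved clusters. The broad ridges
which arise from smooth phases are found in closed form.
\end{abstract}
\maketitle

Roots of random polynomials serve as a model for the phase space structure of
chaotic eigenstates \cite{LV,BBL}. A state $\psi=\sum_k a_k|k\rangle$ of a spin
$N/2$ is determined, up to a factor, by the roots of
\begin{equation}\label{poly}
P(z)=\sum_{k=0}^N\sqrt{C_N^k}\,a_kz^k ,
\end{equation}
where $C_N^k$ are binomial coefficients. We place the roots on the unit sphere
by $z=\tan(\theta/2)e^{i\varphi}$. Independent standard complex Gaussian $a_k$
give the constant density $N/4\pi$. Real Gaussian $a_k$ give a singular
component on a great circle, with $\sqrt N/2\pi$ roots per unit length
\cite{BBL,EK}. The real case is now known in detail, including its correlations
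\cite{Prosen}, its universality \cite{TV} and the fluctuations of the number of
real roots \cite{AL}. Feldheim \cite{Feldheim} and Vanderbei \cite{Vanderbei}
found the density for general Gaussian sums of analytic functions which are
real on the real axis.

A time-reversal symmetry need not be the complex conjugation $K$ of the
coefficients. We call any antiunitary $T$ with $T^2=1$ a \emph{conjugation};
equivalently, $T=UK$ with $U$ symmetric and unitary. The associated random
state is $\psi=\sum_k r_k\psi_k$, where the $\psi_k=T\psi_k$ form an orthonormal
basis and the $r_k$ are independent standard real Gaussians. Up to a scalar
factor, this is the law of an eigenvector in the orthogonal ensemble with
symmetry $T$. Let $\mu_T$ be the mean counting measure of its roots.

Braun, Ku\'s and \.Zyczkowski \cite{BKZ} treated coefficients with fixed phases,
$a_k=r_ke^{i\varphi_k}$, which correspond to the diagonal matrices
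$U={\rm diag}(e^{2i\varphi_k})$. They showed that a singular curve requires
phases linear in $k$. For quadratic phases they observed a bent and blurred
ridge, and they concluded that a typical antiunitary symmetry yields no
clustering curve. Their result does not cover other conjugations, and it does
not say how much blurring the bending of a curve enforces. We answer both
questions, the second with the optimal constant. We are not aware of an earlier
bound on this blurring.

Call $T$ a \emph{mirror} if $T=e^{i\beta}RKR^{-1}$, with $R$ a spin rotation.
Our first result holds for every $N\ge1$.

\medskip\noindent
{\bf (A)} \emph{If $T$ is a mirror, the singular part of $\mu_T$ is
$\sqrt N/2\pi$ times the length measure of a great circle. For every other
conjugation $\mu_T$ is absolutely continuous, and its density is real analytic
outside a set of at most $N+2$ points.}
\medskip

For large $N$ the picture is different. Fix a smooth embedded arc or closed
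curve $\gamma$ on the sphere, with arc length $s\in[0,L]$ and geodesic curvature
$\kappa(s)$. Let $y$ be the signed normal distance from $\gamma$. Given
conjugations $T_N$, let $\nu_N$ be the measure $N^{-1/2}\mu_{T_N}$ near $\gamma$,
written in the coordinates
\begin{equation}
(s,Y)=(s,Ny)\in(0,L)\times\R .
\end{equation}
A \emph{profile} $\nu$ is a limit of $\nu_N$ along a subsequence, tested on
continuous functions of compact support. It records the roots at distances of
order $1/N$ from $\gamma$, far below the typical spacing $N^{-1/2}$ between
roots.

\medskip\noindent
{\bf (B)} \emph{Every profile satisfies $\nu(I\times\R)\le|I|/2\pi$ for all open
intervals $I$. If $|\kappa|\ge\kappa_0>0$ on $I$, then also
$\nu(I\times(-\epsilon,\epsilon))\le2|I|\sqrt{\epsilon/\kappa_0}$ for all
$\epsilon>0$.}
\medskip

Thus no cluster is richer than that of a mirror, and no fraction of a curved
cluster is narrower than order $1/N$. We call a profile \emph{full} if it has
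the maximal mass $L/2\pi$. The main result is the following pair of statements.

\medskip\noindent
{\bf (C)} \emph{Every full profile satisfies
\begin{equation}\label{main}
2\pi\int|Y|\,d\nu\ \ge\ \int_0^Lw(s)\,ds,\qquad
w(s)=\sqrt{\tfrac23}\,|\kappa(s)| .
\end{equation}
Equality holds if and only if $\nu$ equals
\begin{equation}\label{star}
d\nu_*=\frac1{4\pi}\,\frac{w(s)^2}{\left(Y^2+w(s)^2\right)^{3/2}}\,ds\,dY ,
\end{equation}
where the density is read as $\delta(Y)/2\pi$ when $w(s)=0$.}

\medskip\noindent
{\bf (D)} \emph{For every $\gamma$ there are conjugations $T_N$ such that
$\nu_N\to\nu_*$.}
\medskip

Since (C) applies to every subarc, $w(s)/N$ is the least local mean distance of
a full cluster from its curve. The last statement explains why such clusters
were not seen in Ref.~\cite{BKZ}. In it $\gamma$ avoids the poles, and
$\alpha\in(-\pi/2,\pi/2]$ is its angle with the meridian.

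\medskip\noindent
{\bf (E)} \emph{For arbitrary fixed phases, which may depend on $N$, every
profile vanishes on the arcs where $\alpha\ne0$. If $\varphi_k=N\Phi(k/N)$ with
$\Phi$ smooth on $[0,1]$, let $\gamma$ be an arc of the curve
$\varphi=-\Phi'(\sin^2(\theta/2))$. Wherever $\alpha\neq0$, the density $\rho$
per unit area at $y=t/\sqrt N$ obeys}
\begin{equation}\label{ridge}
\frac{4\pi\rho}{N}\ \longrightarrow\
1+\frac{\partial^2}{\partial t^2}
\log\left(1+\sqrt{1-e^{-t^2}\cos\alpha}\,\right).
\end{equation}

To derive these results we first express $\mu_T$ through coherent states,
\begin{equation}\label{coh}
\phi_z=(1+|z|^2)^{-N/2}\sum_{k=0}^N\sqrt{C_N^k}\,\bar z^k|k\rangle .
\end{equation}
We also write $\phi_x$ for the state at a point $x$ of the sphere. Scalar
products are antilinear in the first argument. The overlap
$\langle\phi_z,\phi_{z'}\rangle$ is a positive multiple of $(1+z\bar z')^N$, and
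its modulus is $\cos^N(d/2)$ for points at distance $d$. Put
$\tau(x)=|\langle\phi_x,T\phi_x\rangle|$.

The Gaussian variable $\Psi(x)=\langle\phi_x,\psi\rangle=P(z)(1+|z|^2)^{-N/2}$
has $\mathbb E|\Psi|^2=1$ and $\mathbb E\Psi^2=\langle\phi_x,T\phi_x\rangle$. Its
principal variances are therefore $(1\pm\tau)/2$, and $\mathbb E|\log|\Psi||$ is
bounded. The counting measure of the roots is $(N+\Delta\log|\Psi|^2)/4\pi$,
where $\Delta$ is the Laplacian of the sphere, acting on distributions. Since
the angular mean of $\log(a^2\cos^2\vartheta+b^2\sin^2\vartheta)$ is
$2\log[(a+b)/2]$, averaging gives
\begin{equation}\label{mu}
4\pi\mu_T=N+\Delta u,\qquad u=\log\left(1+\sqrt{1-\tau^2}\right).
\end{equation}
This is the calculation of Macdonald \cite{Macdonald} and Feldheim
\cite{Feldheim}, applied to a general $T$.

We now prove (A). Outside the set $Z=\{\tau=1\}$ the density (\ref{mu}) is real
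analytic. No point carries mass, because $\Psi(x)\ne0$ almost surely. For a
mirror $\tau=\cos^Ny$, with $y$ the distance from its great circle. Then
$u=\sqrt N|y|+O(y^2)$, which gives the stated singular part. It remains to show
that $T$ is a mirror whenever $Z$ contains $N+3$ points.

The rays of the states (\ref{coh}) form a rational normal curve in
$\mathbb{CP}^N$. This curve is invariant under $K$, so its image under $T=UK$ is
again a rational normal curve. Both curves contain the rays belonging to $Z$.
Any $N+1$ distinct coherent states are linearly independent, and through $N+3$
points in general position there passes exactly one rational normal curve
\cite{Harris}. Hence the two curves coincide, and $T$ induces a map of the
sphere. This map is an isometry, because $T$ preserves the moduli of overlaps.
It is antiholomorphic and has a fixed point, so it is a reflection. The product
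of $T$ with the corresponding mirror is a unitary operator having every
coherent state as an eigenvector. It is a scalar, since coherent states are
orthogonal only at antipodal points. This proves (A). For diagonal $U$ both
poles lie in $Z$, so the mirrors are given by $\varphi_k$ linear in $k$ modulo
$\pi$, and we recover the criterion of Ref.~\cite{BKZ}.

For the remaining statements we need the form of (\ref{mu}) close to $\gamma$.
All error terms below are uniform in $T$ and $s$, and $C$ denotes constants
independent of $N$. Let $\Pi=\phi_x\phi_x^\dagger$ and
\begin{equation}
X(x)=(\Pi-T\Pi T)/\sqrt2 .
\end{equation}
We regard $X$ as a vector in the real space of Hermitian matrices with the
Hilbert--Schmidt product. Then $\|X\|^2=1-\tau^2$ and $u=\log(1+\|X\|)$.
Expanding (\ref{coh}) at $z=0$ and rotating, we see that derivatives of order
$j$ of $\Pi$, and hence of $X$, have norm $O(N^{j/2})$.

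Let $R_s$ be the rotation taking the point $z=0$ to $\gamma(s)$ and the positive
real direction to $\gamma'(s)$. Put $e_n=e^{i\beta(s)}R_s|n\rangle$, with the
common phase chosen so that $\langle e_0,Te_0\rangle=\tau$. The vector $e_0$ is
the coherent state at $\gamma(s)$. We measure its failure to be invariant by
\begin{equation}
d_n(s)=\sqrt N\,\langle e_n,Te_0\rangle\quad(n\ge1),\qquad
D(s)=\Big(\sum_{n\ge1}|d_n|^2\Big)^{1/2}=\sqrt N\,\|X(\gamma(s))\| .
\end{equation}
The derivative of $\Pi$ in the unit direction at angle $\vartheta$ to $\gamma'$
is $\frac12\sqrt N(ve_0^\dagger+e_0v^\dagger)$, with $v=e^{-i\vartheta}e_1$. In
that direction we obtain
\begin{equation}\label{Xprime}
\|X'\|^2=\tfrac12\left(N-|d_1|^2-N\tau\re\langle v,Tv\rangle\right)\le N,
\qquad|\langle X,X'\rangle|\le|d_1| .
\end{equation}
The same calculation applies at any point of the sphere, so $X$ and $u$ are
Lipschitz with constant $\sqrt N$. Replacing $v$ by $iv$ reverses the sign of
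$\langle v,Tv\rangle$. Therefore, on $\gamma$,
\begin{equation}\label{sum}
\|\partial_sX\|^2+\|\partial_yX\|^2=N-|d_1|^2 .
\end{equation}

Put $A=\sqrt N X$ and $B=N^{-1/2}\partial_yX$, both evaluated at $\gamma(s)$, and
let $Q_s(Y)=\|A+YB\|$. We have $\|A\|=D$ and $\|B\|\le1$. The function $Q_s$ is
convex, and $Q_s''$ is a positive measure of mass $2\|B\|\le2$. We claim that
for every smooth $g$ of compact support
\begin{equation}\label{local}
\int g\,d\nu_N=\frac1{4\pi}\int ds\int g(s,Y)\,Q_s''(dY)+O(N^{-1/4}) .
\end{equation}
To see this, test (\ref{mu}) on $N^{-1/2}g(s,Ny)$ and integrate by parts once.
The support has area $O(1/N)$, so the constant term contributes $O(N^{-1/2})$.
The metric is $dy^2+(1+O(y))ds^2$ and $|\nabla u|\le\sqrt N$. Hence the
$s$-derivatives and the correction to the flat metric contribute $O(1/N)$. A
second integration by parts leaves
\[
\frac{\sqrt N}{4\pi}\iint\partial_Y^2g\,\left[u(s,Y/N)-u(s,0)\right]dY\,ds .
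\]
For bounded $Y$, Taylor's formula gives $\sqrt NX(s,Y/N)=A+YB+O(N^{-1/2})$, and
so
\[
\sqrt N\left[u(s,Y/N)-u(s,0)\right]=\frac{Q_s(Y)-D}{1+D/\sqrt N}+O(N^{-1/2}) .
\]
If $D\le N^{1/4}$, the denominator is $1+O(N^{-1/4})$. Otherwise
$Q_s''\le1/Q_s=O(N^{-1/4})$ on the support of $g$. In either case the
denominator may be dropped, which proves (\ref{local}).

It follows that profiles are the limits of the measures $Q_s''(dY)\,ds/4\pi$.
This gives the first half of (B). We also record that for $a>0$ the
parallelogram law yields
\begin{equation}\label{tent}
\int(a-|Y|)_+\,Q_s''(dY)=Q_s(a)+Q_s(-a)-2D\le2\left(\sqrt{D^2+a^2}-D\right).
\end{equation}
A narrow cluster thus requires $D$ to be small.

The obstruction to a small $D$ comes from Bargmann's invariant, the cyclic
product of the overlaps of three states \cite{Bargmann}. It must be real if $T$
fixes all three, whereas for coherent states its phase measures an enclosed
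area; see Ref.~\cite{Rabei} for the related notion of a null phase curve. We
need a quantitative form of this idea.

Let $\zeta$ be the coordinate of $\gamma(s')$ in the chart rotated by $R_s$. For
$s'=s+2t/\sqrt N$ with bounded $t$,
\begin{equation}\label{zeta}
\zeta=t/\sqrt N+i\kappa(s)t^2/N+O(N^{-3/2}),
\end{equation}
which also fixes the sign of $\kappa$. By (\ref{coh}),
\[
F(s,s'):=\frac{\langle e_0(s'),Te_0(s)\rangle}{\langle e_0(s'),e_0(s)\rangle}
=\tau+N^{-1/2}\sum_{n\ge1}\sqrt{C_N^n}\,\zeta^nd_n(s) .
\]
The sequence $\sqrt{C_N^n}\,\zeta^n$ tends to $t^n/\sqrt{n!}$ in $\ell^2$, by
dominated convergence. If $D(s)\le\Lambda$ with $\Lambda$ fixed, then
$\tau=1+O(1/N)$ and
\[
F(s,s')=1+N^{-1/2}\left[f_s(t)+o(1)\right],\qquad
f_s(t)=\sum_{n\ge1}\frac{d_n(s)\,t^n}{\sqrt{n!}} .
\]
Take three points $s_j=s+2t_j/\sqrt N$, with coordinates $\zeta_j$ and indices
modulo $3$. The numerator of $F(s,s')$ is symmetric in $s$ and $s'$, because $T$
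is a conjugation. This gives the exact identity
\[
\prod_j\frac{F(s_j,s_{j+1})}{F(s_{j+1},s_j)}
=\exp\Big(2iN\sum_j\arg(1+\zeta_j\bar\zeta_{j+1})\Big).
\]
By (\ref{zeta}), the $j$-th argument is
$\kappa\,t_jt_{j+1}(t_j-t_{j+1})N^{-3/2}+O(N^{-2})$. We compare the terms of
order $N^{-1/2}$. Whenever $D\le\Lambda$ at all three points,
\begin{equation}\label{three}
\sum_j\left[f_{s_j}(t_{j+1}-t_j)-f_{s_j}(t_{j-1}-t_j)\right]
=-2i\kappa(s)(t_2-t_1)(t_3-t_2)(t_3-t_1)+o(1),
\end{equation}
uniformly for bounded $t_j$.

This relation implies the second half of (B). Divide $I$ into windows of length
$2/\sqrt N$, each parametrized by $t\in[0,1]$, ignoring one incomplete window.
Suppose that the closed set $\{D\le\Lambda\}$ fills a fraction $\beta>0$ of a
window. It then contains points $t_1<t_2<t_3$ with both gaps at least $\beta/2$.
For $|t|\le1$ the Cauchy--Schwarz inequality gives $|f_s'(t)|\le\sqrt{2e}\,D$, so
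the left side of (\ref{three}) has modulus at most $2\sqrt{2e}\,\Lambda(t_3-t_1)$.
Hence $\kappa_0\beta^2\le4\sqrt{2e}\,\Lambda+o(1)/\beta$. As $4\sqrt{2e}<\pi^2$,
\[
\limsup_N|\{s\in I:D\le\Lambda\}|\le\pi|I|\sqrt{\Lambda/\kappa_0} .
\]
By (\ref{tent}) with $a=2\epsilon$, the mass of $Q_s''$ in $(-\epsilon,\epsilon)$
is at most $4\min(1,\epsilon/D)$. Fatou's lemma now gives
\[
\nu(I\times(-\epsilon,\epsilon))\le\frac1\pi\limsup_N\int_0^1
|\{s\in I:D\le\epsilon/r\}|\,dr\le2|I|\sqrt{\epsilon/\kappa_0} .
\]

To obtain the sharp constant we average (\ref{three}) along the curve. For any
sequence of conjugations with $N\to\infty$, define
\[
M=\sup_{\Lambda>0}\ \limsup_N\int_0^L\min(D,\Lambda)\,ds .
\]
Both (C) and (D) will follow from the assertion that
\begin{equation}\label{key}
M\ge\int_0^Lw\,ds,\quad\text{and equality implies }\nu_N\to\nu_* .
\end{equation}
We may assume $M<\infty$. It suffices to argue along a further subsequence of
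any given subsequence. So we may also assume that the distribution of $D$ under
$ds$ converges weakly on $[0,\infty]$. The limit has first moment at most $M$,
and consequently
\begin{equation}\label{tail}
b(\Lambda):=\Lambda\limsup_N|\{D>\Lambda\}|\longrightarrow0
\qquad(\Lambda\to\infty).
\end{equation}
Choose $(t_1,t_2,t_3)=(-h,0,h)$ and put $\ell=2h/\sqrt N$. Then (\ref{three})
reads
\begin{equation}\label{equal}
f_{s-\ell}(h)-f_{s-\ell}(2h)+f_s(h)-f_s(-h)+f_{s+\ell}(-2h)-f_{s+\ell}(-h)
=-4i\kappa h^3+o(1).
\end{equation}

Let a tilde denote multiplication by the indicator of $\{D\le\Lambda\}$, and take
$h\le1\le\Lambda$. Relation (\ref{equal}) holds for $\tilde f$ outside a set of
measure at most $3|\{D>\Lambda\}|+o(1)$, in which we include the ends of the
curve. On that set both sides are $O(\Lambda)$. Multiply by a continuous
function $g(s)$ with $|g|\le1$ and integrate. The shifts by $\pm\ell$ can be
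removed at a cost $o(1)$, because $\tilde f$ is bounded. The left side then
becomes
\[
2[\tilde f_s(h)-\tilde f_s(-h)]-[\tilde f_s(2h)-\tilde f_s(-2h)]
=\sum_{n\ \rm odd}\frac{2(2-2^n)}{\sqrt{n!}}\,\tilde d_nh^n
=-2\sqrt6\,\tilde d_3h^3+O(h^5\tilde D).
\]
Put $c(s)=i\sqrt{2/3}\,\kappa(s)$, so that $4i\kappa=2\sqrt6\,c$ and $|c|=w$. We
have shown that
\[
\limsup_N\Big|\int g\,(\tilde d_3-c)\,ds\Big|
\le C\left(h^2M+h^{-3}b(\Lambda)\right).
\]
The left side does not depend on $h$. By (\ref{tail}) it therefore tends to zero
as $\Lambda\to\infty$. Taking $g=\bar c/(|c|+\epsilon)$ and letting
$\epsilon\to0$, we get
\begin{equation}\label{chain}
\int w\,ds\le\lim_{\Lambda\to\infty}\liminf_N\int|\tilde d_3|\,ds
\le\lim_{\Lambda\to\infty}\limsup_N\int\tilde D\,ds\le M .
\end{equation}
This is the inequality in (\ref{key}).

Suppose now that equality holds. The quantity
$\limsup_N\int(\tilde D-|\tilde d_3|)\,ds$ is nonnegative and nondecreasing in
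$\Lambda$. By (\ref{chain}) it tends to zero, so it vanishes for every $\Lambda$.
Together with (\ref{tail}), this shows that $\sum_{n\ne3}|d_n|^2\to0$ in measure
on $(0,L)$. Only the cubic term of $f_s$ survives in (\ref{equal}). With
$\eta=d_3-c$, that relation becomes
\[
\eta(s-\ell)+\eta(s+\ell)-\tfrac27\eta(s)\longrightarrow0\quad\text{in measure,}
\]
for each fixed $h>0$. Applying it twice with $h=1$ gives
$\eta(s-2\ell)+\eta(s+2\ell)-(\frac4{49}-2)\eta(s)\to0$. Comparison with the case
$h=2$ forces $\eta\to0$. Thus $D\to w$ and $d_1\to0$ in measure.

By (\ref{Xprime}), $\langle A,B\rangle\to0$ in measure as well. Taylor's formula
with step $N^{-3/4}$ gives
\[
\|\partial_sX\|\le N^{1/4}\left[D(s)+D(s+N^{-3/4})+C\right],
\]
so (\ref{sum}) yields $\|B\|\to1$ in measure. Hence
$Q_s(Y)\to\sqrt{Y^2+w^2}$ in measure, locally uniformly in $Y$. The second
derivative of this limit is $4\pi$ times the density (\ref{star}). Bounded
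convergence in (\ref{local}) gives $\nu_N\to\nu_*$, and (\ref{key}) is proved.

Statement (C) follows quickly. Let $\nu$ be full, and restrict $N$ to the
subsequence which defines it. By (\ref{local}) and (\ref{tent}),
\[
2\pi\int\min(|Y|,a)\,d\nu=aL-2\pi\int(a-|Y|)_+\,d\nu
\ge\limsup_N\int\left(a+D-\sqrt{a^2+D^2}\right)ds .
\]
No cutoff at $s=0,L$ is needed, since the measures $Q_s''$ have bounded mass.
The last integrand increases with $D$ and is at least
$\min(D,\Lambda)-\Lambda^2/2a$. Letting $a\to\infty$ and then $\Lambda\to\infty$,
we find $2\pi\int|Y|\,d\nu\ge M$. Now (\ref{key}) gives (\ref{main}) and shows
that equality forces $\nu=\nu_*$. Conversely, direct integration shows that
$\nu_*$ is full and attains equality.

We turn to (D). By (\ref{key}), it is enough to construct conjugations with
$M\le\int w\,ds$. We do this first for a circle of latitude, for which
$|\kappa|=|\cot\theta|$. Let $p=\sin^2(\theta/2)$ stay in a compact subset of
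$(0,1)$, and suppose that $m=2Np$ is an integer. With a suitable choice of
phases, the coherent states on the circle are
\[
\chi=\sum_k\sqrt{p_k}\,e^{-i(k-m/2)\varphi}|k\rangle,\qquad
p_k=C_N^kp^k(1-p)^{N-k}.
\]
Let $T^\circ$ be the conjugation which sends $|k\rangle$ to $|m-k\rangle$ when
$0\le m-k\le N$ and fixes the other basis vectors. Write $k=Np+\sigma\xi$ with
$\sigma^2=Np(1-p)$, so that $k\mapsto m-k$ means $\xi\mapsto-\xi$. By Hoeffding's
inequality the terms with $|\xi|>\log N$ have total weight $o(1/N)$. For the
other terms Stirling's formula gives
\[
p_k=\frac{e^{-\xi^2/2}}{\sqrt{2\pi}\,\sigma}
\left[1+\frac{1-2p}{6\sigma}(\xi^3-3\xi)
+O\Big(\frac{1+\xi^6}{N}\Big)\right].
\]
The Gaussian mean of $(\xi^3-3\xi)^2$ is $6$. Hence, uniformly on the circle,
\begin{equation}\label{circle}
N\|T^\circ\chi-\chi\|^2
=N\!\!\sum_{|\xi|\le\log N}\!\!\left(\sqrt{p_k}-\sqrt{p_{m-k}}\right)^2+o(1)
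=\frac{(1-2p)^2}{6p(1-p)}+o(1)=\tfrac23\kappa^2+o(1).
\end{equation}

For a general curve, choose consecutive intervals $I_j\subset(0,L)$ of length
$N^{-2/5}$, separated by gaps of length $N^{-9/20}$ and at least that far from
both ends. They cover all of $(0,L)$ except a set of measure $o(1)$. On $I_j$
replace $\gamma$ by a tangent circle at the initial point, parametrized by arc
length. We choose its curvature within $O(1/N)$ of the curvature of $\gamma$ at
that point, in such a way that the corresponding $m$ is an integer. The
replacement moves points by $O(N^{-6/5})$. Since $\sqrt N\|X\|$ is Lipschitz with
constant $N$, it changes $D$ by $o(1)$ for every $T$.

Rotating the preceding construction, we obtain coherent states $\chi(s)$ on
these circular arcs and conjugations $T_j$ such that
\[
\sqrt N\,\|T_j\chi(s)-\chi(s)\|\le w_j\quad(s\in I_j),\qquad
\sum_jw_j|I_j|\longrightarrow\int w\,ds .
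\]
We may take the constants $w_j\ge1/N$.

The $T_j$ must now be merged into a single conjugation. For this we use the
factorization of complex symmetric matrices, which Wootters and Uhlmann
exploited in their study of overlaps with conjugated states \cite{WU}. Put
\[
G_j=w_j^{-1}\int_{I_j}\chi\chi^{\top}ds,\qquad G=\sum_jG_j ,
\]
and write $|G|=(G^\dagger G)^{1/2}$. For any conjugation $T=UK$,
\[
w_j^{-1}\int_{I_j}\re\langle\chi,T\chi\rangle\,ds
=\re\tr(UG_j^\dagger)\le\tr|G_j| .
\]
By Takagi's theorem \cite{HJ}, $G=V\Sigma V^\top$ with $V$ unitary and $\Sigma$
diagonal and nonnegative. We define $T_N=UK$ with $U=VV^\top$. For this choice
$\tr(UG^\dagger)=\tr|G|$.

States on different arcs have overlaps $O(\exp(-N^{1/10}/C))$. For $i\ne j$ the
products $G_i^\dagger G_j$ and $G_iG_j^\dagger$ are therefore smaller in operator
norm than any power of $1/N$. By polar decomposition, $|G_i||G_j|$ has the same
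norm as $G_iG_j^\dagger$. Thus $|G|^2-(\sum_j|G_j|)^2$ is also smaller than any
power of $1/N$. Nonnegative matrices satisfy
$\|E_1^{1/2}-E_2^{1/2}\|\le\|E_1-E_2\|^{1/2}$ in operator norm \cite{Bhatia}.
It follows that $\tr|G|=\sum_j\tr|G_j|+o(1/N)$. Using
$\|T\chi-\chi\|^2=2-2\re\langle\chi,T\chi\rangle$, we conclude that
\[
\sum_j\frac N{w_j}\int_{I_j}\|T_N\chi-\chi\|^2ds
\le\sum_j\frac N{w_j}\int_{I_j}\|T_j\chi-\chi\|^2ds+o(1)
\le\sum_jw_j|I_j|+o(1).
\]
Finally, $1-\tau^2\le2-2\tau\le\|T_N\chi-\chi\|^2$ on the circular arcs. The
Cauchy--Schwarz inequality then gives $\sum_j\int_{I_j}D\,ds\le\int w\,ds+o(1)$.
The gaps contribute $o(1)$ to $\int\min(D,\Lambda)\,ds$. Hence $M\le\int w\,ds$,
which proves (D).

We end with the fixed phases of statement (E). In this case $T$ commutes with
the real diagonal matrix $H={\rm diag}\left((k-Np)/\sigma\right)$, where $p$ and
$\sigma$ refer to the latitude of $\gamma(s)$. Since
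$\partial_\theta\phi_z=\frac12\sqrt NH\phi_z$, the vector $v$ in (\ref{Xprime})
belonging to the meridian is $He_0$. Away from the poles $\|H^2e_0\|$ is
bounded, so
\[
\langle v,Tv\rangle=\langle H^2e_0,Te_0\rangle=1+O(\|X\|).
\]
Turning the direction through $\alpha$, we get
$\|\partial_sX\|^2=N[\sin^2\alpha+O(\|X\|)]$. Consider a compact arc on which
$\alpha\ne0$. If $D(s)\le\Lambda$ and $N$ is large, then
\[
\|X(\gamma(s+h/\sqrt N))\|\ge\tfrac12|h\sin\alpha|-Ch^2-\Lambda/\sqrt N .
\]
In a small fixed range $|h|\le h_0$, the bound $D\le\Lambda$ can therefore hold
only for $h=O(N^{-1/2})$. So $D\to\infty$ in measure on the arc, and every
profile vanishes there by (\ref{tent}).

Now let $\varphi_k=N\Phi(k/N)$. The curve $\varphi=-\Phi'(p)$ has
$\tan\alpha=2p(1-p)\Phi''(p)$, up to orientation, and
$\tau=|\sum_kp_ke^{2i(\varphi_k+k\varphi)}|$. At the distance $y=t/\sqrt N$ from
the curve we have $2\sigma(\varphi+\Phi'(p))\to\pm t/\cos\alpha$. For bounded
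$\xi$ this gives
\[
2(\varphi_k+k\varphi)={\rm const}\pm\frac{t\,\xi}{\cos\alpha}
+\tfrac12\xi^2\tan\alpha+o(1).
\]
The central limit theorem for the weights $p_k$ and a Gaussian integration
yield $\tau^2\to e^{-t^2}\cos\alpha$. In local coordinates magnified by
$\sqrt N$, all derivatives of $\tau^2=1-\|X\|^2$ are bounded. The convergence
therefore extends to the derivatives, and (\ref{mu}) gives (\ref{ridge}). This
completes the proof of (E).

At $t=0$ the limit (\ref{ridge}) equals $(1-\cos\alpha)^{-1/2}$. For the phases
$\varphi_k=qk^2/N$ of Ref.~\cite{BKZ} one has $\tan\alpha=q\sin^2\theta$. On the
equator the ridge is then about $7.2$, $3.1$ and $1.8$ times the background for
$q=0.2$, $0.5$ and $1$. This accounts for the fading of the ridge with $q$ and
for its weak dependence on $N$, both reported there. Such a ridge has width of
order $N^{-1/2}$, while by (D) another symmetry produces a full cluster of width
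of order $N^{-1}$ along the same curve. Of the observed blurring, only the
amount given by (\ref{main}) is forced by the curvature. All these statements
concern the mean density for random states. Their use for the eigenvectors of a
particular chaotic system rests, as in Refs.~\cite{BBL,BKZ}, on the random
matrix hypothesis.

\end{document}
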